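# Retarded Magnetoplasmon Modes in Semiconductor Superlattices with an Arbitrary Distribution of Defect Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully retarded electrodynamics of a Type-I superlattice in a perpendicular magnetic field is reduced exactly to one scalar chain, for arbitrary layer densities and any in-plane wave vector. The reduction follows from an operator identity: the squared frequency is a quadratic polynomial in a self-adjoint Dirac operator. We obtain the whole photon Green's tensor and the exact number of localized modes in every gap, for any finite set of defect layers. An overdoped layer binds one mode if $k_\parallel>\omega_p\sqrt\epsilon/c$ and none otherwise. A cluster of defects binds infinitely many modes precisely when its net excess density is not positive, and infinitely many of these are then bound states in the continuum. For independent random densities, binary doping included, we prove that all modes are exponentially localized along the superlattice axis.

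## I. INTRODUCTION

A periodic stack of two-dimensional electron layers supports a band of plasmons [1]. With a magnetic field along the axis, and with retardation included, it also supports helicons and waveguide-like modes [2,3]. A surface [4] or a layer of different density [5] can split localized modes off the bands.

Reina, Granada and Johnson [6] studied the photon Green's tensor for one defect layer, with both the field and retardation present. They gave analytical mode equations in the non-retarded limit and at $k_\parallel=0$, and treated the remaining range for particular parameter values. A distribution of defect layers was left as an extension.

The difficulty is that, for $k_\parallel\neq0$, the Hall current mixes the TE and TM polarizations at every layer. The related work known to us avoids this mixing. Plasmons in random superlattices [7] and, recently, magnetoplasmons in $N$-layer structures [8] were treated with the instantaneous Coulomb interaction. Retardation was kept for defects in Bragg quantum-well structures [9], for disordered graphene superlattices [10] and for random magneto-optical stacks [11], in geometries where the polarizations separate by symmetry.

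In the present work we remove the mixing exactly for every density profile, within the model of Ref. [6]. First-order Hamiltonian forms of magnetoplasmon and Maxwell equations are familiar [12]. It is also known that the Bloch relation of the periodic system is quadratic in the structure factor [2,6]. The new ingredient is a conserved self-adjoint operator which separates the two roots without periodicity. It lets us count all defect modes and prove localization in the disordered system. The count also corrects one conclusion of Ref. [6]: the high-frequency doublets belong to an underdoped layer and are absent for an overdoped one.

Section II contains the reduction and the Green's tensor. In Section III we count the modes of a finite set of defects (Sec. III A), discuss thresholds, doublets and embedded modes (Sec. III B), and treat random doping (Sec. III C). Section IV gives our conclusions.

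## II. FORMALISM

The layers lie at $z=nd$ in a medium of permittivity $\epsilon$, and the static field is along $z$. Layer $n$ has surface density $\eta_nn_s$, where $0<\inf\eta_n\le\sup\eta_n<\infty$. All layers have the local, collisionless magnetoconductivity, with the same cyclotron frequency $\omega_c>0$.

We measure length in units of $d$ and time in units of $d\sqrt\epsilon/c$. With $\omega_p^2=4\pi e^2n_s/m\epsilon d$, we set

$$k=k_\parallel d,\qquad b=\frac{\omega_cd\sqrt\epsilon}{c},\qquad P=\frac{\omega_p^2d^2\epsilon}{c^2},\qquad h=\frac{k^2}{b},\qquad a_n=\sqrt{P\eta_n}.$$

Absorbing $\sqrt\epsilon$ into $\mathbf E$ and writing the scaled sheet currents as $a_n\mathbf V_n$, we have

$$\partial_t\mathbf E=\nabla\times\mathbf B-\sum_na_n\mathbf V_n\delta_n,\qquad \partial_t\mathbf B=-\nabla\times\mathbf E,\qquad \partial_t\mathbf V_n=a_n\mathbf E_\parallel(n)+b\,\hat z\times\mathbf V_n, \tag{1}$$

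where $\delta_n=\delta(z-n)$. We take all fields proportional to $e^{ikx}$. A *localized mode* is a solution of frequency $\omega>0$ with finite energy $\int(|\mathbf E|^2+|\mathbf B|^2)dz+\sum|\mathbf V_n|^2$.

For $\Psi=(\psi,\phi,v)\in L^2\oplus L^2\oplus\ell^2$ we define

$$K_0\Psi=\Big(\phi'+\sum_na_nv_n\delta_n,\;-\psi',\;a_n\psi(n)+bv_n\Big). \tag{2}$$

The domain requires that $\psi\in H^1$ and that the first entry of Eq. (2) belong to $L^2$. The map $\psi\mapsto(-\psi',a_n\psi(n))$ is closed on $H^1$, and the first entry is its adjoint. Hence $K_0$ is self-adjoint. The projections $\Pi_1,\Pi_2,\Pi_3$ select the three entries, and $\Pi_1$ preserves the domain.

We group the eight field components as

$$X=(E_y,B_y,V_x),\qquad Y=(-E_x,-B_x,V_y),\qquad Z=(iB_z,-iE_z,0).$$

Component by component, Eq. (1) becomes

$$\partial_tX=-K_0Y-kZ,\qquad \partial_tY=K_0X,\qquad \partial_tZ=k(1-\Pi_3)X. \tag{3}$$

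This has the form $\partial_t(Y,Z)=\mathcal TX$, $\partial_tX=-\mathcal T^*(Y,Z)$. By the polar decomposition of $\mathcal T$, the evolution apart from static fields is unitarily equivalent to $e^{-i\Omega t}\oplus e^{i\Omega t}$, where

$$\Omega^2=\mathcal T^*\mathcal T=K_0^2+k^2(1-\Pi_3).$$

The operator $\Omega$ has no kernel, because $K_0\Psi=0$ gives in turn $\psi=0$, $v=0$ and $\phi=0$.

We now introduce the self-adjoint operator $K=K_0+h\Pi_1$. It is a massive Dirac operator coupled to one resonant level per layer. Equation (2) shows that $K_0\Pi_1+\Pi_1K_0=K_0-b\Pi_3$. Therefore $K^2-hK=K_0^2-hb\,\Pi_3$, and since $hb=k^2$,

$$\boxed{\;\Omega^2=K^2-hK+k^2.\;} \tag{4}$$

*For every density profile, the retarded frequency operator is thus a function of $K$.* The localized modes have a basis of eigenvectors of $K$, and an eigenvalue $w$ corresponds to $\omega^2=w^2-hw+k^2$. Each frequency has two uncoupled channels,

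$$w_\pm=\frac h2\pm\sqrt{q^2+\frac{h^2}4},\qquad q^2=\omega^2-k^2=w(w-h). \tag{5}$$

For $w\ne b$, the equation $K\Psi=w\Psi$ reads

$$\psi'=-w\phi,\qquad \phi'=(w-h)\psi-\sum_na_nv_n\delta_n,\qquad v_n=\frac{a_n\psi(n)}{w-b}. \tag{6}$$

Eliminating $\phi$ and $v$ gives

$$\Big[-\partial_z^2-q^2+g\sum_n\eta_n\delta_n\Big]\psi=0,\qquad g=\frac{Pw}{w-b}. \tag{7}$$

We call $w$ *exceptional* if $w=0$, if $w=b$, or if $q^2=j^2\pi^2$ for an integer $j\geq1$. These points form a discrete set. For any other $w$ we have $\psi(z)=\sum_nf_n\chi(z-n)$, where $\chi(z)=\sin[q(1-|z|)]/\sin q$ for $|z|<1$ and $\chi=0$ elsewhere. Equation (7) is then the chain

$$(Jf)_n\equiv(2\cos q+\tau\eta_n)f_n-f_{n+1}-f_{n-1}=0,\qquad \tau=g\,\frac{\sin q}{q}. \tag{8}$$

Finite energy means $f\in\ell^2$. Imaginary $q$ describes the non-radiative region.

We shall need one further identity. Let a real solution of Eq. (6) depend smoothly on real $w$, and let a dot denote $\partial_w$. Differentiation of Eq. (6) gives

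$$(\psi\dot\phi-\phi\dot\psi)'=\psi^2+\phi^2+\sum_nv_n^2\,\delta_n. \tag{9}$$

We turn to the Green's tensor $\mathcal G$, taking $\omega^2$ non-real. It gives the solution $\mathbf E=\int\mathcal G\,\mathbf F\,dz'$ of

$$\nabla\times\nabla\times\mathbf E-\omega^2\mathbf E+\mu M\mathbf E_\parallel=\mathbf F,\qquad \mu=P\sum_n\eta_n\delta_n,\qquad M=(1-b\sigma_y/\omega)^{-1},$$

where $\sigma_y$ is the Pauli matrix. The propagator defined in Ref. [6] is $-4\pi\hbar\mathcal G$. The $z$ component gives $E_z=(ikE_x'-F_z)/q^2$. With $D=\mathrm{diag}(q^2/\omega^2,1)$, the other components become

$$(-\partial_z^2-q^2+\mu DM)\mathbf E_\parallel=D\,\big(F_x+ikF_z'/q^2,\;F_y\big)^T.$$

Put $u_\pm=(iw_\mp/\omega,1)^T$, $\tilde u_\pm=(-iw_\mp/\omega,1)^T$ and $c_\pm=\pm w_\pm/(w_+-w_-)$. The relations $w_+w_-=-q^2$ and $\omega^2-bw=(w-h)(w-b)$ give

$$DMu_\pm=\frac{w_\pm}{w_\pm-b}\,u_\pm,\qquad D=\sum_\pm c_\pm u_\pm\tilde u_\pm^T.$$

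The vectors $u_\pm$ do not depend on the layer, so each channel obeys Eq. (7) with a source. Integrating the $F_z'$ term by parts, we obtain all nine components:

$$\mathcal G(z,z')=\sum_\pm c_\pm
\begin{pmatrix}iw_\mp/\omega\\ 1\\ \dfrac{k\,\partial_z}{\omega w_\pm}\end{pmatrix}
\begin{pmatrix}-\dfrac{iw_\mp}{\omega},&1,&\dfrac{k\,\partial_{z'}}{\omega w_\pm}\end{pmatrix}
G_{w_\pm}(z,z')-\frac{\hat z\hat z}{q^2}\,\delta(z-z'). \tag{10}$$

Here $G_w$ is the Green's function of Eq. (7). Matching the derivative jumps at the layers gives

$$G_w(z,z')=G^D(z,z')+\frac{\sin q}{q}\sum_{n,m}\chi(z-n)\,(J^{-1})_{nm}\,\chi(z'-m). \tag{11}$$

The term $G^D$ equals $\sin[q(z_<-n)]\sin[q(n+1-z_>)]/(q\sin q)$ if both points lie in the cell $(n,n+1)$. It vanishes for points in different cells.

For the ideal lattice ($\eta_n\equiv1$), the inverse $J^{-1}$ is

$$R_{nm}=\frac{\xi^{|n-m|}}{\xi^{-1}-\xi},\qquad \xi+\xi^{-1}=2\Delta,\qquad \Delta=\cos q+\frac\tau2,\qquad|\xi|<1. \tag{12}$$

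For $N$ defects, with $W=\mathrm{diag}(\eta_n-1)$,

$$J^{-1}=R-\tau RW(1+\tau RW)^{-1}R, \tag{13}$$

which requires only an $N\times N$ inversion. The tensor therefore contains two decay factors, $\xi(w_+)$ and $\xi(w_-)$, in place of the single one assumed in Ref. [6].

## III. RESULTS AND DISCUSSION

### A. Number of Localized Modes

Let $\eta_n=1$ outside $1\le n\le N$, with $W\neq0$. Impurities in Kronig–Penney chains of constant strength are a classical subject [13]. Here the strength $g$ has a pole and $q^2$ is not monotonic in $w$, but Eq. (9) supplies the monotonicity needed for a count.

**Gaps of the ideal lattice.** By a *gap* we mean a maximal interval of non-exceptional real $w$ on which $|\Delta|>1$. Define

$$\ell_0=\frac{P}{w-b}-\frac{2q}{w}\tan\frac q2,\qquad \ell_\pi=\frac{P}{w-b}+\frac{2q}{w}\cot\frac q2. \tag{14}$$

These equal $(2\Delta\mp2)\,q/(w\sin q)$. They never coincide, and they have the same sign exactly in the gaps.

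Both functions decrease strictly between their poles. To see this, integrate Eq. (9) over a layer-free half cell, starting from $(\psi,\phi)=(1,0)$ or $(0,1)$. The final ratios $\phi/\psi$ are $(q/w)\tan(q/2)$ and $-(q/w)\cot(q/2)$, and Eq. (9) shows that both increase with $w$.

At every exceptional point at least one of $\ell_0,\ell_\pi$ has a pole. Between two consecutive exceptional points there is therefore exactly one band, of nonzero length. It may have a gap on its left, where both functions are positive, and a gap on its right, where both are negative. Thus each gap has one exceptional end $r$ and one non-exceptional band edge $w_e$.

At $r\ne b$ one of the two functions is finite. The adjoining gap lies to the right of $r$ if that value is positive, and to the left if it is negative. There is none if it vanishes. At $r=b$ both functions have poles. The complete list is as follows.

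| Gap | End $r$ | Finite value at $r$ | Position relative to $r$ |
|---|---|---|---|
| cyclotron | $b$ | none | one on each side |
| Bragg | each root $r\neq b$ of $q^2=j^2\pi^2$ | $P/(r-b)$ | right if $r>b$, left if $r<b$ |
| plasma | $0$ | $(k^2-P)/b$ | right if $k^2>P$, left if $k^2<P$, absent if $k^2=P$ |

In a gap we put $s=\mathrm{sgn}\,\Delta$ and $\beta=s\tau$. Since $\tau=P(w\sin q/q)/(w-b)$, the sign of $\beta$ is that of $(w-b)\ell_0$. The table then gives

$$\beta<0\ \text{ in the plasma gap when }k^2>P,\qquad \beta>0\ \text{ in every other case.} \tag{15}$$

**Modes outside the gaps.** In a band, no nonzero solution of Eq. (8) is square summable. At $w=0$ or $q=j\pi$, with $w\neq b$, Eq. (6) makes $|\psi(n)|$ independent of $n$. Finite energy then forces $\psi(n)=v_n=0$, and the remaining free equation has no nonzero $L^2$ solution.

At $w=b$, Eq. (2) gives $\psi(n)=0$, so $\Psi=0$ unless $b^2-k^2=j^2\pi^2$. In that special case each spacer carries a standing wave at the cyclotron frequency, whatever the densities. These waves are unrelated to the defects, and we leave them out of all counts.

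**Modes inside a gap.** A decaying solution satisfies $f_0=\xi f_1$ and $f_{N+1}=\xi f_N$. Equation (8) thus reduces to an $N\times N$ system $\hat Jf=0$. After the substitution $f_n\to s^nf_n$, the matrix $s\hat J$ has the quadratic form

$$C_w[f]=\sum_{n=1}^{N-1}(f_{n+1}-f_n)^2+(1-|\xi|)(f_1^2+f_N^2)+\sum_{n=1}^N\big[2|\Delta|-2+\beta(\eta_n-1)\big]f_n^2. \tag{16}$$

We establish two properties.

First, $L=q\hat J/(w\sin q)$ decreases strictly with $w$. Fix real $f_1,\dots,f_N$, not all zero. Let $\Psi$ be the decaying function with these values of $\psi(n)$ which solves Eq. (6) except for the jump conditions at the $N$ layers. Then $(Lf)_n=\phi(n^+)-\phi(n^-)+a_nv_n$. Integrating Eq. (9) away from these layers, where $\dot\psi(n)=0$, gives

$$f\cdot\dot Lf=-\|\Psi\|^2<0.$$

Second, $C_w$ is positive definite near $r$.

- Suppose $r\neq b$. Then $\beta=O(|w-r|)$, while $\Delta^2-1=(w\sin q/2q)^2\ell_0\ell_\pi$ vanishes to exactly first order. Hence $1-|\xi|$ is of exact order $|w-r|^{1/2}$. The first two terms of Eq. (16) are bounded below by a positive constant times $(1-|\xi|)\sum f_n^2$, and they dominate the term in $\beta$.
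- Suppose $r=b$. The square bracket in Eq. (16) equals $2s\cos q-2+\beta\eta_n$. If $q(b)\neq j\pi$, then $\beta\to+\infty$. If $q(b)=j\pi$, then $b>h$, so $\dot q(b)>0$ and $(-1)^j\tau\to Pb\,\dot q(b)/j\pi>0$. In this case $s\cos q\to1$ and $\beta$ has a positive limit. The bracket is positive near $b$ in both cases.

The matrix $\mathrm{sgn}(\ell_0)L$ is a positive multiple of $s\hat J$. Its ordered eigenvalues therefore start positive at $r$ and decrease strictly as $w$ moves towards $w_e$. Each one passes through zero inside the gap exactly when it is negative at $w_e$, where $|\Delta|=|\xi|=1$. We have proved the following rule.

*For all $k$, $b$, $P$ and all defect densities, the number of localized modes in a gap equals the number of negative eigenvalues of the form*

$$\sum_{n=1}^{N-1}(f_{n+1}-f_n)^2+\beta_e\sum_{n=1}^N(\eta_n-1)f_n^2,\qquad \beta_e=\beta(w_e)=2-2s\cos q(w_e). \tag{17}$$

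The field, the wave vector and retardation enter only through $\beta_e$. This number is a property of the ideal lattice, and its sign is given by Eq. (15).

### B. Thresholds, Doublets and Embedded Modes

For a single defect of relative density $\eta$, the form (17) is the number $\beta_e(\eta-1)$. This yields a complete classification.

*An underdoped layer ($\eta<1$) binds exactly one mode in each cyclotron gap and in each Bragg gap. It binds one further mode, in the plasma gap, if and only if $k_\parallel<\omega_p\sqrt\epsilon/c$.*

*An overdoped layer ($\eta>1$) binds exactly one mode if $k_\parallel>\omega_p\sqrt\epsilon/c$, and no mode otherwise.*

The threshold depends neither on the magnetic field nor on $\eta$. By Eq. (17) the same threshold holds for any cluster with all $\eta_n\ge1$. The modes of such a cluster are non-radiative: in their gap $\Delta>1$ and $\tau<0$, so that $\cos q>1$.

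For the single defect, placed at $n=0$, the mode is $f_n=\xi^{|n|}$. Equations (8) and (12) give the dispersion law

$$\Big(\cos q+\frac{\eta\tau}2\Big)\Big(\cos q+\frac{(2-\eta)\tau}2\Big)=1,\qquad |\xi|=\Big|\cos q+\frac{\eta\tau}2\Big|<1. \tag{18}$$

For $\omega,b\ll k$ we have $q\simeq ik$ and $g(w_-)\simeq-Pk^2/(\omega^2-b^2)$. Equation (18) then becomes

$$\omega^2=b^2+\frac{Pk}{2}\Big[\coth k+\mathrm{sgn}(\eta-1)\sqrt{\coth^2k+\eta(\eta-2)}\Big],$$

which is the non-retarded law of Ref. [6]. The low-frequency retarded mode found there for $\eta<1$ is our mode in the lower cyclotron gap. We see that it remains localized for every $k$.

Our result disagrees with Ref. [6] for $\eta>1$. That work reports radiative doublets for $\eta=1.5$ and $\sqrt P=2.3$, at $k=0$, $1$ and $1.5$. By the classification above, no localized mode exists for these parameters.

Equation (18) indicates the likely cause. Its equality is unchanged by $\eta\to2-\eta$, which exchanges $\xi$ and $\xi^{-1}$. The localized frequencies for $\eta=0.5$ therefore also solve the equality for $\eta=1.5$, but the corresponding fields grow away from the defect.

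We next consider the high frequencies for a general cluster, whose net excess density is

$$Q=\sum_n(\eta_n-1).$$

In the two Bragg gaps of large index $j$, write $q=jπ+\theta$ with $0<\theta<\pi$, and put $x=g/2q=O(1/j)$. Then

$$|\Delta|-1=\Big(x-\tan\frac\theta2\Big)\sin\theta,\qquad \beta=2x\sin\theta. \tag{19}$$

Hence $\theta=O(1/j)$ throughout the gap, and $\beta_e\to0^+$.

At $\beta_e=0$ the form (17) has a simple zero eigenvalue, with constant eigenvector, and its other eigenvalues are positive. For small $\beta_e$ only the lowest eigenvalue, $\beta_eQ/N+O(\beta_e^2)$, can be negative. This settles the cases $Q\neq0$. If $Q=0$, the constant vector makes the form vanish without being an eigenvector, so the lowest eigenvalue is negative.

Each sufficiently high gap therefore holds one mode if $Q\le0$ and none if $Q>0$. This step adapts the weak-coupling criterion for Schrödinger operators [14].

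To locate these modes, note that $1+\tau RW$ is singular at a mode. By Eq. (12) this requires

$$2\sqrt{\Delta^2-1}=|\xi^{-1}-\xi|\le\beta\sum_n|\eta_n-1|.$$

Equation (19) then gives $x-\tan(\theta/2)=O(j^{-3})$, and this difference is zero at the band edge. Also $w_\pm=\pm j\pi+O(1)$, so $g=P\pm Pb/j\pi+O(j^{-2})$. In channel $\pm$, both the mode and the band edge consequently satisfy

$$q=j\pi+\frac{P}{j\pi}\pm\frac{Pb}{(j\pi)^2}+O(j^{-3}), \tag{20}$$

uniformly for bounded $k$. The two modes form a doublet whose leading splitting is proportional to the field.

For large $j$ the upper mode lies above the band edge of the other channel and below $q=(j+1)\pi$. By the table, that whole range is a band of the other channel. We conclude:

*A finite cluster binds infinitely many modes if and only if $Q\le0$. In that case every sufficiently high Bragg order carries exactly one doublet, and its upper member is an exponentially localized state inside a bulk band.*

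Bound states in the continuum are known in anisotropic multilayers, where they rely on symmetry or on tuned parameters [15]. The present ones exist over continuous ranges of $k_\parallel$, field and densities, even for clusters with no mirror plane. They are protected by the conservation of $K$.

### C. Randomly Doped Superlattices

Let the $\eta_n$ now be independent and identically distributed, with a compact support $S\subset(0,\infty)$ containing at least two points. A two-point support describes identical defect layers inserted at random, at any concentration. We fix $k$ and prove the following statement.

*With probability one, the localized modes form a complete set for the non-static fields. Apart from the standing waves at $b^2-k^2=j^2\pi^2$, each mode decays as $e^{-\gamma(w)|z|+o(|z|)}$, where $\gamma(w)>0$ is the Lyapunov exponent of the chain (8).*

Localization for the ordinary Anderson chain [16] cannot simply be quoted, because both the energy and the disorder strength in Eq. (8) depend on $w$. We use instead a theorem of Gorodetski and Kleptsyn (Ref. [17], Sec. 1.3). It concerns independent, identically distributed matrices $T_w(\eta_n)\in SL(2,\mathbb R)$, with $w$ in a compact interval, under four hypotheses:

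1. For each $w$, the matrices lie in no compact subgroup and preserve no finite union of lines.
2. They are $C^1$ in $w$, with uniformly bounded norms and derivatives.
3. For each $w$, the family is not uniformly hyperbolic.
4. The derivative $\partial_w\arg(T_wu)$ has a positive lower bound, uniformly in $w$, $\eta$ and $u\neq0$.

The conclusion holds with probability one, simultaneously for all $w$ in the interval. Any nonzero orbit whose upper exponential growth rate is below $\gamma(w)$ in both directions decays in both directions at exactly the rate $\gamma(w)>0$.

**Decay of polynomially bounded solutions.** Equation (6) transfers $(\psi,\phi)$ across one spacer and one layer by

$$T_w(\eta)=\begin{pmatrix}1&0\\-\dfrac{P\eta}{w-b}&1\end{pmatrix}\begin{pmatrix}\cos q&-w\dfrac{\sin q}q\\(w-h)\dfrac{\sin q}q&\cos q\end{pmatrix},\qquad \mathrm{tr}\,T_w=2\cos q+\tau\eta. \tag{21}$$

Let $\Sigma$ be the set of non-exceptional $w$ such that $|2\cos q+\tau\eta|\le2$ for some $\eta\in S$. We check the hypotheses on any compact interval contained in $\Sigma$.

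For $\eta\ne\eta'$, the matrix $T_w(\eta)T_w(\eta')^{-1}$ is a nontrivial shear. Its powers are unbounded, and the only finite set of lines it preserves is the single line $\psi=0$. The matrix $T_w$ moves that line, since $w\sin q/q\neq0$. This proves hypothesis 1.

Hypothesis 2 is clear from Eq. (21). Hypothesis 3 holds because the powers of a matrix with $|\mathrm{tr}|\le2$ grow at most linearly. Finally, integrating Eq. (9) over one cell gives

$$\partial_w\arg(T_wu)=\frac{\int_0^1(\psi^2+\phi^2)\,dz+v_1^2}{|T_wu|^2}>0,$$

and compactness gives hypothesis 4.

By Sec. III A, applied with $P\eta$ in place of $P$, the set $\Sigma$ is a union of intervals of nonzero length. It is therefore a countable union of compact intervals together with countably many points. At each of these points, the theorems of Furstenberg and Oseledets [18] show that almost surely every nonzero solution has exponent $\pm\gamma(w)\neq0$ in each direction.

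For non-exceptional $w\notin\Sigma$, Eq. (8) gives $(2+\varepsilon)|f_n|\le|f_{n+1}|+|f_{n-1}|$ with some $\varepsilon>0$. Iterating this inequality excludes nonzero polynomially bounded solutions.

Thus, almost surely and for all non-exceptional $w$, every nonzero polynomially bounded solution of Eq. (8) decays at the rate $\gamma(w)$ and gives an eigenvector of $K$.

**Completeness.** We adapt the usual generalized-eigenfunction argument [19]. Let $e_n$ be the unit vector with $\psi=\phi=0$ and $v_m=\delta_{nm}$. Let $\rho_{nm}$ be the spectral measures of $K$ between these vectors, and put

$$\rho=\sum_n\frac{\rho_{nn}}{1+n^2},\qquad A_{nm}(w)=\frac{d\rho_{nm}}{d\rho}.$$

For $\rho$-almost every $w$, the matrix $A$ is positive semidefinite and $\sum_nA_{nn}/(1+n^2)=1$. Its columns are therefore polynomially bounded, and at least one is nonzero.

For non-real $\zeta$, the vector $(K-\zeta)^{-1}e_m=(\psi,\phi,v)$ has $v_n=\int d\rho_{nm}(w)/(w-\zeta)$. With $q=q(\zeta)$, it satisfies

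$$a_n\psi(n)=(\zeta-b)v_n+\delta_{nm},\qquad \psi(n+1)+\psi(n-1)=2\cos q\,\psi(n)+\zeta\,\frac{\sin q}{q}\,a_nv_n.$$

Set $y_n=v_n/a_n$. These relations show that $(\zeta-b)(Jy)_n$ is an entire function of $\zeta$. The three coefficients in each row of $(\zeta-b)J$ are also entire. Stieltjes inversion then shows that $f_n=A_{nm}(w)/a_n$ solves Eq. (8) for $\rho$-almost every non-exceptional $w$.

Hence $\rho$ is concentrated on the eigenvalues of $K$ and the exceptional points. This set is countable, so $\rho$ is pure point.

It remains to show that the $e_n$ generate the whole space under $K$. Let $\Phi$ be orthogonal to the subspace they generate. Both $\Phi$ and $\Psi=(K-\zeta)^{-1}\Phi$ then have vanishing third entries. By Eq. (2), $\Psi$ has $\psi(n)=0$ for all $n$ and has continuous $\phi$.

On $\Phi$, the resolvent of $K$ thus agrees with two others. One is that of the layer-free Dirac operator, whose spectrum is absolutely continuous. The other is that of the decoupled cells with $\psi(n)=0$, whose spectrum is pure point. The spectral measure of $\Phi$ is of both types, so $\Phi=0$. Hence $K$ has a complete set of eigenvectors, and Eq. (4) completes the proof.

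**Confinement in three dimensions.** At fixed $k$, any field can be approximated in energy norm, uniformly in time, by a static field plus finitely many modes. Its energy in $|z|>z_0$ therefore tends to zero as $z_0\to\infty$, uniformly in time.

This property can be tested on countably many fields and times, so it is jointly measurable in $\mathbf k_\parallel$ and the densities. By Fubini's theorem it holds almost surely for almost every $\mathbf k_\parallel$. Dominated convergence in $\mathbf k_\parallel$ then gives, almost surely and for every finite-energy solution of Eq. (1) in three dimensions,

$$\lim_{z_0\to\infty}\ \sup_t\ \big[\text{energy in }|z|>z_0\text{ at time }t\big]=0. \tag{22}$$

## IV. CONCLUSIONS

The identity (4) separates the retarded magnetoplasmon problem into two scalar channels for any doping profile. It gives the Green's tensor (10) and the exact counting rule (17), with no restriction on the wave vector, the strength of the field or the number of defects.

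An overdoped layer binds a single non-radiative mode, and only for $k_\parallel>\omega_p\sqrt\epsilon/c$. An infinite series of radiative doublets appears exactly when the net excess density is not positive, and its high upper members are bound states in the continuum. An experimental search for the doublets of a single defect should therefore use an underdoped layer. Independent random doping of any strength localizes every mode along the axis.

These results assume a uniform isotropic background, a local collisionless conductivity and a common cyclotron frequency. If the cyclotron mass varies from layer to layer, Eq. (4) no longer holds for $k_\parallel\neq0$, and that case is not covered here.
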